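\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\def\R{\mathbb R}\def\Z{\mathbb Z}
\def\cA{\mathcal A}\def\cB{\mathcal B}\def\cC{\mathcal C}\def\cE{\mathcal E}
\def\cF{\mathcal F}\def\cG{\mathcal G}\def\cH{\mathcal H}\def\cJ{\mathcal J}
\def\cM{\mathcal M}\def\cP{\mathcal P}\def\cQ{\mathcal Q}\def\cS{\mathcal S}
\def\cT{\mathcal T}
\def\eps{\varepsilon}
\def\lt{\langle t\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}

\begin{document}

\title[The true order of the discrepancy of modular inverses]{Sums of Kloosterman sums and the true order of the discrepancy of modular inverses}
\author{Claude}
\date{Autonomous unpublished manuscript}

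\begin{abstract}
We study the points $(a/c,b/c)$ with $ab\equiv1\bmod c$ and $c\le X$. Their box discrepancy is always $\gg 1/X$, and we show that it is $\ll\sqrt{\log\log X}/X$ in logarithmic mean square. With a smooth cut-off in $c$, the box and the isotropic discrepancy have exact order $1/X$ and $(\log X)/X$ for all large $X$. We also give a Diophantine criterion for equidistribution in boxes of area as small as $X^{-2}$. The proofs rest on a decomposition of a double Fourier series of sums of Kloosterman sums into products of functions of one variable.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and set-up}

For $X\ge1$ let
\[
\cS(X)=\left\{\left(\frac ac,\frac bc\right):~a,b,c\in\Z,\ ab\equiv1\bmod c,\ 1\le c\le X\right\}.
\]
This is a periodic subset of the plane, with $N(X)=\sum_{c\le X}\varphi(c)\sim3X^2/\pi^2$ points modulo $\Z^2$. Selberg~\cite{Se} and Good~\cite{Go} showed that it becomes equidistributed. Blomer, Risager and Shparlinski~\cite{BRS} made this quantitative and examined how far $\cS(X)$ resembles a random set.

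A random set of $N(X)$ points has discrepancy about $1/X$, and the law of the iterated logarithm keeps it below a multiple of $\sqrt{\log\log X}/X$; see~\cite{Ph}. For $\cS(X)$, the bound of~\cite{BRS} for boxes is $X^{-5/6+o(1)}$. We show that the true exponent is $-1$ for almost all $X$, with essentially no more loss than the iterated logarithm. For a smooth cut-off we find the exact order of the discrepancy, both for boxes and for convex sets, and we describe the distribution down to the scale of the mean spacing.

\subsection{Sums of Kloosterman sums}\label{sec:kl}

The Weyl sums of $\cS(X)$ are $\sum_{c\le X}S(m,n;c)$, where
\[
S(m,n;c)=\sum_{\substack{a,b\bmod c\\ ab\equiv1\bmod c}}e\left(\frac{ma+nb}{c}\right),\qquad e(z)=e^{2\pi iz}.
\]
For fixed $m,n\ne0$, the Linnik--Selberg conjecture predicts that they are at most $X^{1+o(1)}$. Kuznetsov~\cite{Ku} obtained $X^{7/6}(\log X)^{1/3}$. His bound was made uniform in $m,n$ by Sarnak and Tsimerman~\cite{ST}, and Sono~\cite{So} has lowered the power of the logarithm, but the exponent $7/6$ still stands. In~\cite{BRS} the conjecture is proved on average over $|m|\asymp M$, $|n|\asymp N$ when $MN\ge X^{1/2}$.

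By partial integration, these Weyl sums are $O(|mn|X^2)$ times the box discrepancy. An improvement of the exponent $5/6$ valid for \emph{every} $X$ would therefore improve Kuznetsov's exponent. We do not achieve this. Our optimal bounds either allow an exceptional set of $X$ or use a smooth cut-off.

Instead of estimating the Weyl sums in absolute value, we keep the whole series
\begin{equation}\label{eq:series}
\sum_{mn\ne0}\frac{e(mx+ny)}{mn}\sum_cW(c/X)S(m,n;c),
\end{equation}
where $W$ is a cut-off. The Kuznetsov formulas for $mn>0$ and $mn<0$ fit together so that~\eqref{eq:series} becomes a superposition of products $F(x)F(y)$, indexed by automorphic forms. For a cusp form, $F$ is H\"older continuous of order $1/2$. For an Eisenstein series it is such a function plus an explicit singularity of size $1/q$ at each fraction $a/q$.

\subsection{Discrepancy}

\subsubsection{Definitions and known bounds}

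Let $\mu$ be Lebesgue measure, $\cB$ the class of boxes $I\times J$ with sides of length less than $1$, and $\cC$ the class of convex subsets of $[0,1)^2$. For such a class $\cA$ put
\[
\Delta(X,\cA)=\sup_{E\in\cA}\left|\frac{\#(E\cap\cS(X))}{N(X)}-\mu(E)\right|.
\]
By a \emph{weight} we mean a smooth function $W:\R\to[0,1]$ supported in $[1/4,2]$. We set $N_W(X)=\sum_cW(c/X)\varphi(c)$ and
\begin{equation}\label{eq:nu}
\nu(E)=\sum_cW(c/X)\,\#\left\{(a,b)\in cE\cap\Z^2:~ab\equiv1\bmod c\right\}-N_W(X)\mu(E).
\end{equation}
The weighted discrepancy is $\Delta_W(X,\cA)=\sup_{E\in\cA}|\nu(E)|/N_W(X)$. The upper bounds given in~\cite{BRS} are
\[
\Delta(X,\cB)\le X^{-5/6+o(1)},\qquad\Delta(X,\cC)\le X^{-11/24+o(1)},\qquad\Delta_W(X,\cB)\le X^{-1+o(1)}.
\]

\subsubsection{Lower bounds}

It is shown in~\cite{BRS} that $\Delta(X,\cB)\gg1/X$ and $\Delta(X,\cC)\gg(\log X)/X$. The same examples work for a fixed weight $W\ne0$ and large $X$. The box $[1/(8X),1/(4X)]\times[0,1/2]$ contains no point with $c\le2X$. The part of $[0,1)^2$ on which $xy<1/(4X)$ has convex complement and area $\gg(\log X)/X$. A point in it with $2\le c\le2X$ has $ab<c$, hence $a=b=1$, so there are only $O(X)$ such points. Thus
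\begin{equation}\label{eq:lower}
\Delta_W(X,\cB)\gg_W\frac1X,\qquad\Delta_W(X,\cC)\gg_W\frac{\log X}X.
\end{equation}

\subsubsection{Upper bounds}

Our first result concerns the sharp cut-off.

\begin{thm}\label{thm:sharp}
For $Y\ge3$ and $1\le L\le\log Y$ we have
\[
\frac1L\int_{Ye^{-L}}^Y\bigl(X\Delta(X,\cB)\bigr)^2\,\frac{dX}X\ll\frac{\log Y}L+\log\log Y.
\]
\end{thm}

Let $\psi(X)$ tend to infinity arbitrarily slowly. The case $L=\log Y$ shows that
\[
\frac1X\ll\Delta(X,\cB)\le\psi(X)\frac{\sqrt{\log\log X}}X
\]
outside a set of logarithmic density zero. For the same $X$, and all $m,n\neq0$ at once, it follows that
\[
\sum_{c\le X}S(m,n;c)\ll|mn|\,\psi(X)X\sqrt{\log\log X}.
\]
The case $L=1$ gives these bounds with $\log X$ in place of $\log\log X$, outside a set of natural density zero.

With a weight there is no exceptional set, and both bounds in~\eqref{eq:lower} are sharp.

\begin{thm}\label{thm:smooth}
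For every weight $W\ne0$ and all sufficiently large $X$,
\[
\Delta_W(X,\cB)\asymp_W\frac1X\qquad\text{and}\qquad\Delta_W(X,\cC)\asymp_W\frac{\log X}X.
\]
\end{thm}

So the departure from randomness found in~\cite{BRS} under a hyperbola is, up to a constant, the largest that any convex set detects in the weighted count.

We turn to small boxes. Those of area greater than $1/X$ are treated in~\cite{BRS}, where it is also observed that some boxes of area $\asymp1/X$ are empty. One Diophantine quantity accounts for such irregularities. For a compact interval $I$ of length $|I|>0$ define
\[
\delta(I)=\min_{a\in\Z,\ q\ge1}\ \max_{x\in I}|qx-a|.
\]
If $|I|\le1$, then $\delta(I)\le2|I|^{1/2}$ by Dirichlet's theorem, and $\delta(I)\le\eps|I|^{1/2}$ holds only for a proportion $O(\eps^2)$ of the intervals of a given length. Write $\cS^*(X)=\cS(X)\setminus\cS(X/2)$ and $N^*(X)=N(X)-N(X/2)$.

\begin{thm}\label{thm:small}
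Let $B=I\times J$ with $|I|,|J|\le1$ and $\mu(B)\ge X^{-2}$, and put $\Theta=X\delta(I)\delta(J)$.
\begin{itemize}
\item[(i)] For every weight $W$ we have $\nu(B)\ll_WX^2\mu(B)/\Theta$.
\item[(ii)] If $\Theta\ge1$, then $\#(B\cap\cS^*(X))=\mu(B)N^*(X)\bigl(1+O(\Theta^{-\eta})\bigr)$ with an absolute constant $\eta>0$.
\item[(iii)] If $\Theta\le1/10$, then $B\cap\cS^*(X)$ is contained in a line.
\end{itemize}
\end{thm}

For a box in typical position, the bound in~(i) is the square root of the expected number of points. For such a box, (ii) gives equidistribution as soon as that number tends to infinity.

Several of our tools have a history. The H\"older regularity of boundary values of cusp forms is due to Otal~\cite{Ot}; see also~\cite{MS}. Related regularity, and a dependence on Diophantine data like that in Theorem~\ref{thm:small}, occur for horocycle averages~\cite{BF,St}. The series attached to the Eisenstein series is of a type studied by Wilton~\cite{Wi}, and we analyse it with a variant of M.~Young's expansion of the divisor function~\cite{YoM}. Integrals along curves are estimated by the method of L.~C.~Young~\cite{YoL}. Spectral windows of length $1/\log t$ are familiar from the remainder in Weyl's law~\cite{Be}. For mean-square and almost-everywhere results in other hyperbolic counting problems see~\cite{CD,Ch,Vo}.

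\section{Preliminaries}

\subsection{Notation and conventions}

Implied constants are absolute unless a dependence is shown, except that they may depend on $\eps$ and on the fixed function $\Phi$ below. The letter $A$ denotes an absolute constant which may change from line to line. We put $\lt=2+|t|$ and $\|W\|_A=\max_{i\le A}\sup|W^{(i)}|$. The variables $K,M,N,Q,Q'$ run over powers of $2$, and $q\sim Q$ means $Q\le q<2Q$. Fractions $r,r'$ are in lowest terms, with denominators $q,q'\ge1$.

We write $(f\otimes g)(x,y)=f(x)g(y)$. The increment of $f$ over an interval $I$ is $f[I]$, and the rectangular increment of $\cG$ over a box is $\cG[I\times J]$. For periodic $f$ let
\[
\|f\|_*=\sup|f|+\sup_{x\ne y}\frac{|f(x)-f(y)|}{|x-y|^{1/2}}.
\]
For a trigonometric polynomial of degree at most $Z$, where $Z\ge1$, Bernstein's inequality gives
\begin{equation}\label{eq:bern}
\|f\|_*\ll Z^{1/2}\sup|f|,\qquad\sup|f'|\ll Z^{1/2}\|f\|_*.
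\end{equation}

\subsection{Smoothing}\label{sec:smoothing}

Fix an even Schwartz function $\Phi\ge0$ of integral $1$ which is positive on $[-1,1]$ and whose Fourier transform $\widehat\Phi$ is supported in $[-1,1]$. For $Z\ge1$ and an integer $k\ge0$, let $\cT_{k,Z}$ be the Fourier multiplier with symbol $(\xi/Z)^k\widehat\Phi(\xi/Z)$. It is convolution with a kernel that is
\begin{equation}\label{eq:kernel}
\ll(k+1)^4Z(1+Z|x|)^{-4}.
\end{equation}
Given $X_1,X_2\ge1$ with $X_1X_2=X^2$, put $\widetilde\nu=(\cT_{0,X_1}\otimes\cT_{0,X_2})\nu$, with $\nu$ as in~\eqref{eq:nu}. Let $\cQ=[-1/X_1,1/X_1]\times[-1/X_2,1/X_2]$. For a bounded convex set $C\neq\emptyset$ define the convex sets
\[
C_j^+=C+2^j\cQ,\qquad C_j^-=\{z:~z+2^j\cQ\subseteq C\}.
\]
If $C$ is a box, so are these.

\begin{lem}\label{lem:smooth}
With $D_j=C_j^+\setminus C_j^-$ we have
\[
\nu(C)\ll|\widetilde\nu(C)|+\sum_{j\ge1}2^{-4j}\left(|\widetilde\nu(C_j^+)|+|\widetilde\nu(C_j^-)|+X^2\mu(D_j)\right).
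\]
\end{lem}

\begin{proof}
Write $\cT=\cT_{0,X_1}\otimes\cT_{0,X_2}$. For $z\in\R^2$ let $j\ge0$ be minimal such that $z+2^j\cQ$ meets both $C$ and its complement. The decay of $\Phi$ gives $|\mathbf 1_C-\cT\mathbf 1_C|(z)\ll2^{-4j}$. Moreover $z+\cQ\subseteq D_{j+1}$, so $\cT\mathbf 1_{D_{j+1}}(z)\gg1$. Hence
\[
|\mathbf 1_C-\cT\mathbf 1_C|\ll\sum_{j\ge1}2^{-4j}\cT\mathbf 1_{D_j}.
\]
Now integrate this against $|\nu|\le\nu+2N_W(X)\mu$.
\end{proof}

\subsection{Series over fractions}\label{sec:farey}

Put $h(I)=|I|/\delta(I)$. If $I\subseteq I'$, then
\[
\delta(I)\le\delta(I')\le\delta(I)(1+2|I'|/|I|),
\]
since the optimal $q$ for $I$ satisfies $q|I|\le2\delta(I)$. Together with Dirichlet's theorem this gives
\begin{equation}\label{eq:h}
\min\{1,|I|^{1/2}\}\ll h(I)\le2,\qquad h(I')\ll\lambda h(I),
\end{equation}
where the second bound holds for any $I'$ contained in the $\lambda|I|$-neighbourhood of $I$, with $\lambda\ge1$.

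For a fraction $r$ let $u_r(x)=q^2(x-r)$. Fractions with $q\sim Q$ are $(2Q)^{-2}$-separated, so for a given $x$ only $O(1)$ of them satisfy $|u_r(x)|\le1$.

A \emph{profile} is a function $p$, supported in $[-1,1]$ and locally Lipschitz away from $0$, with $|p(u)|+|up'(u)|\le1$. A \emph{Farey series} is a function
\[
P(x)=\sum_rq^{-1}p_r(u_r(x)),
\]
where the $p_r$ are profiles. A \emph{double Farey series} is a function
\begin{equation}\label{eq:double}
\begin{split}
\cP(x,y)&=\sum_{r,r'}\frac1{qq'}\,g_{X/qq'}\bigl(u_r(x),u_{r'}(y)\bigr),\\
g_\lambda(u,v)&=\sgn(uv)(1-|u|)_+(1-|v|)_+\sum_{i,l\in\{0,1\}}H_{il}\bigl(\log(\lambda|u|^i|v|^l)\bigr),
\end{split}
\end{equation}
where $|H_{il}(s)|\le1$ and $|H_{il}'(s)|,|H_{il}''(s)|\le(1+|s|)^{-3}$. Both kinds of series are $O(1)$. A superscript $\flat$ indicates that all denominators are restricted to be at most $X^{1/2}$.

\begin{lem}\label{lem:incr}
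We have $P[I]\ll h(I)$ and $\cP[I\times J]\ll h(I)h(J)$.
\end{lem}

\begin{proof}
For $x\in I$ let $\epsilon_r(x)=|I|/(|I|+|x-r|)$ if $|u_r(x)|\le1$, and $\epsilon_r(x)=0$ otherwise. For a profile $p$,
\[
(p\circ u_r)[I]\ll\sum_{x\in\partial I}\epsilon_r(x).
\]
Indeed, the increment vanishes unless some endpoint $x$ has $|u_r(x)|\le1$. In that case we use the bound for $p$ if $|x-r|\le2|I|$, and the bound for $p'$ otherwise. The same argument applies to $g_\lambda$ in each variable, because $u^iv^l\partial_u^i\partial_v^lg_\lambda\ll1$ for $i,l\le1$. It therefore suffices to show that $\sum_r\epsilon_r(x)/q\ll h(I)$. This sum is $O(1)$, so we may assume $|I|\le1$.

The terms with $q>|I|^{-1/2}$ contribute $O(|I|^{1/2})$. For the others, write $r=a/q$ and note that
\[
\frac{\epsilon_r(x)}q\le\frac{|I|}{q|I|+|qx-a|}\le h(I).
\]
A parallelogram of bounded area centred at the origin contains $O(1)$ primitive lattice points. Hence only $O(1)$ of these terms have $|qx-a|\le|I|^{1/2}$. Likewise, for $\theta\ge|I|^{1/2}$ only $O(1)$ non-zero terms have $\theta<|qx-a|\le2\theta$, since $|u_r(x)|\le1$ forces $q\le1/\theta$. They contribute $O(|I|/\theta)$, and the sum over dyadic $\theta$ is $O(|I|^{1/2})$.
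\end{proof}

\section{Some geometric estimates}

\subsection{Convex curves and hyperbolas}

A convex curve can follow a hyperbola through many dyadic scales, but its slope changes by a fixed factor at each of them. This limits how often it can do so.

\begin{lem}\label{lem:hyp}
Let $\phi$ be convex or concave on an interval containing the disjoint intervals $U_1,\dots,U_n$, where $n\ge1$. Let $(\xi_i,\zeta_i)\in\R^2$ and $0<\tau\le1$, and let $E_i$ be the set of $x\in U_i$ with
\[
|x-\xi_i|\le1,\qquad|\phi(x)-\zeta_i|\le1,\qquad\tau\le|x-\xi_i|\,|\phi(x)-\zeta_i|\le2\tau.
\]
Then
\[
\sum_{i=1}^n\int_{E_i}\frac{dx}{|x-\xi_i|}\ll n+\log(1/\tau).
\]
\end{lem}

\begin{proof}
By symmetry it is enough to treat $x>\xi_i$. We can choose points $\xi_i+\theta_1,\dots,\xi_i+\theta_{m_i}$ of $E_i$ with $\theta_{l+1}\ge8\theta_l$ such that the $i$th integral is $O(m_i)$. Note that $\tau\le\theta_l\le1$.

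The chord of the graph over $[\xi_i+\theta_l,\xi_i+\theta_{l+1}]$ has absolute slope between $3/4$ and $3$ times $\tau/(\theta_l\theta_{l+1})$. So all absolute slopes lie in $[3\tau/4,3/\tau]$, and those of consecutive chords with the same $i$ differ by a factor of at least $16$. Taken from left to right over all $i$, the signed slopes form a monotone sequence. Hence $\sum_i\max\{m_i-2,0\}\ll1+\log(1/\tau)$.
\end{proof}

\subsection{Integrals over convex sets}

\begin{prop}\label{prop:convex}
Let $X\ge2$, let $\cT=\cT_{k,X}$, and let $C$ be a convex subset of a translate of $[0,1]^2$. Let $f,g$ be trigonometric polynomials of degree at most $X$ with $\|f\|_*,\|g\|_*\le1$. If $\cG$ is one of
\[
f\otimes g,\qquad\cT P^\flat\otimes g,\qquad f\otimes\cT P^\flat,\qquad(\cT\otimes\cT)\cP^\flat,
\]
with $P$ and $\cP$ as in Section~\ref{sec:farey}, then
\[
\iint_C\partial_x\partial_y\cG\,dx\,dy\ll(k+1)^8\log X.
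\]
\end{prop}

\begin{proof}
\emph{The first case.} By Green's theorem the integral equals $\oint_{\partial C}f\,dg$, and $\partial C$ has length at most $4$. Consider the Riemann--Stieltjes sums for the partitions of $\partial C$ into $2^i$ arcs of equal length. The first sum vanishes. The difference of two successive sums consists of $2^i$ products of an increment of $f$ and an increment of $g$. By~\eqref{eq:bern} it is $\ll2^i\min\{2^{-i},X4^{-i}\}$, and summing over $i$ gives $O(\log X)$.

\emph{A reduction.} In the other cases we integrate over $y$ first. This leaves two integrals
\[
\int_{x_0}^{x_1}(\partial_x\cG)(x,\phi(x))\,dx,
\]
where $x_1-x_0\le1$ and $\phi$ is convex or concave with values in an interval of length $1$. Thus $|\phi'(x)|\le1/\dist(x,\{x_0,x_1\})$. Since $\partial_x\cG\ll(k+1)^8X$, we may shorten the interval by $X^{-2}$ at each end. Keep the names $x_0,x_1$ for the new endpoints, and extend $\phi$ continuously by constants. Then for all $x,z\in\R$,
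\begin{equation}\label{eq:phi}
\phi(x)-\phi(z)\ll\min\left\{1,\frac{|x-z|}{d(z)}\right\},\qquad d(z)=X^{-2}+\dist(z,\{x_0,x_1\}).
\end{equation}
These properties survive translation of the curve. By~\eqref{eq:kernel} it therefore suffices to prove the bound $O(\log X)$ with $\cT$ omitted.

Only fractions $r$ within distance $1$ of $[x_0,x_1]$ matter. There are $O(Q^2)$ of them with $q\sim Q$, and
\begin{equation}\label{eq:spacing}
\#\{r:~q\sim Q,\ i\le Q^2d(r)<i+1\}\ll1\qquad(i\ge0).
\end{equation}

\emph{The second and third cases.} By symmetry we need only treat the second. We may assume that the profiles are Lipschitz: multiply them by $\min\{1,|u|/\eps\}$ and let $\eps\to0$ after applying $\cT$. Put $\rho=g\circ\phi$ and $\pi_r=p_r\circ u_r$. Then
\[
\int_{x_0}^{x_1}\pi_r'\rho\,dx=\int_\R\pi_r'(x)\bigl(\rho(x)-\rho(r)\bigr)dx+O\bigl(|\pi_r(x_0)|+|\pi_r(x_1)|\bigr).
\]
After division by $q$, the error terms sum to $O(1)$. By~\eqref{eq:phi} the integral on the right is
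\[
\ll\int_0^{q^{-2}}\min\left\{1,\frac\theta{d(r)}\right\}^{1/2}\frac{d\theta}\theta\ll\min\left\{\log X,\ (q^2d(r))^{-1/2}\right\}.
\]
By~\eqref{eq:spacing} the fractions with $q\sim Q$ contribute $\ll Q^{-1}(\log X+Q)$. The sum over $Q\le X^{1/2}$ is $O(\log X)$.

\emph{The fourth case.} We treat the terms with $q\le q'$. The others are handled by exchanging $x$ and $y$ before the reduction. Let $\omega(s)=(1+|\log s|)^{-3}$. As a function of $u$, $g_\lambda(u,v)$ has a bounded jump at $0$, and elsewhere
\[
\partial_ug_\lambda(u,v)\ll1+\frac{\omega(\lambda|u|)}{|u|}+\frac{\omega(\lambda|uv|)}{|u|}.
\]
For each $y$ and $Q'$ only $O(1)$ fractions $r'$ with $q'\sim Q'$ occur. So the jump and the first two terms can be bounded independently of $y$, and they contribute $\ll\sum_rq^{-2}\ll\log X$. The last term contributes
\begin{equation}\label{eq:JQ}
\ll\sum_{Q\le Q'\le X^{1/2}}\frac{\cJ(Q,Q')}{QQ'},\qquad
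\cJ(Q,Q')=\sum_{\substack{r,r'\\ q\sim Q,\ q'\sim Q'}}\int\omega\bigl(XQQ'|x-r||\phi(x)-r'|\bigr)\frac{dx}{|x-r|},
\end{equation}
where we integrate over $x\in[x_0,x_1]$ with $|u_r(x)|\le1$ and $|u_{r'}(\phi(x))|\le1$.

In the range $|x-r|\ge d(r)/Q'^2$ we use $\omega\le1$. By~\eqref{eq:spacing} this part of $\cJ(Q,Q')$ is
\[
\ll\sum_{r:\,q\sim Q}\log\left(2+\frac{Q'^2}{Q^2d(r)}\right)\ll Q^2\log\frac{2Q'}Q+\log X.
\]
In the remaining range,~\eqref{eq:phi} gives $\phi(x)-\phi(r)\ll Q'^{-2}$, so each $r$ is paired with only $O(1)$ fractions $r'$. These $O(Q^2)$ pairs fall into $O(1)$ families, in each of which the intervals $|u_r(x)|\le1$ are disjoint. Applying Lemma~\ref{lem:hyp} for dyadic $\tau\le1$, we bound this part by
\[
\ll\sum_\tau\omega(XQQ'\tau)\bigl(Q^2+\log(1/\tau)\bigr)\ll Q^2+\log X.
\]
Thus $\cJ(Q,Q')\ll Q^2\log(2Q'/Q)+\log X$, and the sum in~\eqref{eq:JQ} is $O(\log X)$.
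\end{proof}

\section{Decomposing the sums of Kloosterman sums}

\subsection{The Kuznetsov formula}

Take an orthonormal basis of even or odd Hecke--Maass cusp forms for $\mathrm{SL}_2(\Z)$,
\[
\psi_j(x+iy)=(y\cosh\pi t_j)^{1/2}\sum_{m\ne0}\rho_j(m)K_{it_j}(2\pi|m|y)e(mx),
\]
with real $\rho_j(m)=\pm\rho_j(-m)$. All $t_j$ exceed $9$. For even $\kappa\ge12$ let $f=\sum a_f(m)e(mz)$ run over an orthonormal basis, with real coefficients, of the holomorphic cusp forms of weight $\kappa$.

For $mn\ne0$ and $V\in C_c^\infty(0,\infty)$, the Kuznetsov formula~\cite[Theorems~2.3 and~2.5]{Mo} reads
\begin{align*}
\sum_c&\frac{S(m,n;c)}cV\left(\frac{4\pi\sqrt{|mn|}}c\right)
=\sum_j\rho_j(m)\rho_j(n)\check V(t_j)+\frac1\pi\int_\R\frac{\sigma_{2it}(|m|)\sigma_{2it}(|n|)}{|mn|^{it}|\zeta(1+2it)|^2}\check V(t)\,dt\\
&+\mathbf 1_{mn>0}\sum_\kappa\frac{\gamma_\kappa\Gamma(\kappa)}{(4\pi\sqrt{mn})^{\kappa-1}}\sum_fa_f(|m|)a_f(|n|)\int_0^\infty J_{\kappa-1}(x)V(x)\frac{dx}x.
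\end{align*}
Here $\sigma_s(m)=\sum_{d\mid m}d^s$, the constants $\gamma_\kappa$ are real and bounded, and
\[
\check V(t)=\frac{\pi i}{2\sinh\pi t}\int_0^\infty\bigl(J_{2it}(x)-J_{-2it}(x)\bigr)V(x)\frac{dx}x,
\]
with the Bessel function $I$ in place of $J$ when $mn<0$.

Choose $V(4\pi\sqrt{|mn|}/c)=cW(c/X)$ and insert the power series of the Bessel functions. Let $\widetilde W(s)=\int_0^\infty W(u)u^{s-1}du$. For both signs of $mn$ we obtain the same expression,
\[
\check V(t)=X\sum_\pm\sum_{k\ge0}w_k(\pm t)\left(\frac{mn}{X^2}\right)^k\left(\frac{|mn|}{X^2}\right)^{\pm it},
\]
where
\begin{equation}\label{eq:wk}
w_k(t)=\frac{\pi i(-1)^k(2\pi)^{2k+2it}\,\widetilde W(1-2k-2it)}{2\sinh(\pi t)\,k!\,\Gamma(k+1+2it)}.
\end{equation}
The function $tw_k(t)$ is smooth. By Stirling's formula and partial integration, for every integer $D\ge0$,
\begin{equation}\label{eq:wbound}
\frac{d^i}{dt^i}\bigl(tw_k(t)\bigr)\ll_D\frac{A^k}{k!}\|W\|_{D+1}\lt^{-D}\qquad(0\le i\le3).
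\end{equation}

Define the Fourier series
\begin{gather*}
F_j(x)=\sum_{m\ne0}\rho_j(m)|m|^{it_j}\frac{e(mx)}{2\pi im},\qquad
E_t(x)=\sum_{m\ne0}\sigma_{2it}(|m|)\frac{e(mx)}{2\pi im},\\
G_{f,Z}(x)=Z^{(1-\kappa)/2}\sum_{m\ge1}a_f(m)\frac{e(mx)}{2\pi im},
\end{gather*}
the last as a formal series. Let $\sum_j^\pm$ denote a sum in which each form occurs twice, with $t_j$ and with $-t_j$. Put
\[
\cM_k={\sum_j}^\pm w_k(t_j)X^{-2it_j}F_j\otimes F_j,\qquad
\cE_k=\frac2\pi\int_\R\frac{w_k(t)X^{-2it}}{|\zeta(1+2it)|^2}E_t\otimes E_t\,dt.
\]

For $(m,n)\ne(0,0)$ the Fourier coefficient of $\nu$ is $\sum_cW(c/X)S(m,n;c)$, and the constant coefficient vanishes. We also have $mn/X^2=(m/X_1)(n/X_2)$. It follows that $\widetilde\nu$ has density
\begin{equation}\label{eq:density}
X\left(\partial_x\partial_y\cF(x,y)+(\cT_{0,X_1}G)'(x)+(\cT_{0,X_2}G)'(y)\right),
\end{equation}
where
\begin{equation}\label{eq:F}
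\begin{split}
\cF&=\sum_{k\ge0}(\cT_{k,X_1}\otimes\cT_{k,X_2})(\cM_k+\cE_k)+\cH,\\
\cH&=\RE\sum_{k\ge0}\sum_\kappa v_{k,\kappa}\sum_f\cT_{k,X_1}G_{f,X_1}\otimes\cT_{k,X_2}G_{f,X_2},\qquad v_{k,\kappa}\ll\frac{A^{k+\kappa}}{k!}.
\end{split}
\end{equation}
The function $G$ accounts for the frequencies with $mn=0$: $XG$ is the primitive, with mean zero, of the marginal of $\nu$ on $\R/\Z$. Ramanujan's identity
\begin{equation}\label{eq:ram}
\sum_qS(m,0;q)q^{-s}=\sigma_{1-s}(|m|)/\zeta(s)\qquad(\RE s>1,\ m\neq0)
\end{equation}
and Mellin inversion on the line $s=1-2it$ give
\begin{equation}\label{eq:G}
G=\frac1\pi\int_\R\frac{\widetilde W(1-2it)X^{-2it}}{\zeta(1-2it)}E_t\,dt.
\end{equation}

\subsection{Cusp forms}

\begin{lem}\label{lem:cusp}
We have $\|F_j\|_*\ll|t_j|^A$ and $\|\cT_{k,Z}G_{f,Z}\|_*\ll A^{k+\kappa}\kappa^{-\kappa/2}$.
\end{lem}

\begin{proof}
Write $t=t_j$. From $\int_0^\infty y^{1-it}K_{it}(y)\,dy=2^{-it}\Gamma(1-it)$ we get
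\[
-\pi^{it}\Gamma(1-it)(\cosh\pi t)^{1/2}F_j(x)=\int_0^\infty y^{1/2-it}\,\partial_x\psi_j(x+iy)\,dy,
\]
and the factor on the left is $\gg1$ in absolute value. The Sobolev inequality for cusp forms gives $|y\partial_x\psi_j|+|y^2\partial_x^2\psi_j|\ll|t|^A$ on the whole upper half-plane. So an increment of $F_j$ over an interval of length $\ell$ is
\[
\ll|t|^A\int_0^\infty y^{-1/2}\min\{1,\ell/y\}\,dy\ll|t|^A\ell^{1/2}.
\]
Since $F_j$ has mean zero, the first bound follows.

For the second we use the standard estimate $f(x+iy)\ll A^\kappa y^{-\kappa/2}$. It gives
\[
\sum_{m\ge1}\frac{a_f(m)}{2\pi m}e^{-2\pi\kappa m/Z}e(mx)=\int_{\kappa/Z}^\infty f(x+iy)\,dy\ll A^\kappa\kappa^{-\kappa/2}Z^{\kappa/2-1}.
\]
The multiplier $\xi^ke^{2\pi\kappa\xi}\widehat\Phi(\xi)$ has a kernel of $L^1$-norm $O(A^{k+\kappa})$. Applying it with $\xi=m/Z$, we find $\cT_{k,Z}G_{f,Z}\ll A^{k+\kappa}\kappa^{-\kappa/2}Z^{-1/2}$. Now use~\eqref{eq:bern}.
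\end{proof}

\subsection{Eisenstein series}

For real $t\ne0$ set
\[
\alpha(t)=\frac{\zeta(1-2it)}2,\qquad\beta(t)=\frac{\Gamma(2it)\sin(\pi it)\zeta(1+2it)}{\pi(2\pi)^{2it}},
\]
and
\[
p_t(u)=\sgn(u)(1-|u|)_+\bigl(\alpha(t)+\beta(t)|u|^{-2it}\bigr),\qquad P_t(x)=\sum_rq^{2it-1}p_t(u_r(x)).
\]
Then $P_t$ is $O(\lt^A/|t|)$ times a Farey series. The poles of $\alpha$ and $\beta$ at $t=0$ cancel, so we also have
\begin{equation}\label{eq:log}
\alpha(t)+\beta(t)|u|^{-2it}\ll\lt^A\log(2/|u|)\qquad(0<|u|\le1).
\end{equation}

\begin{lem}\label{lem:eis}
Uniformly for real $t\ne0$, the following statements hold.
\begin{itemize}
\item[(i)] $E_t=P_t+R_t$ almost everywhere, with $\|R_t\|_*\ll\lt^A$.
\item[(ii)] $\|\cT_{k,X}(E_t-P_t^\flat)\|_*\ll(k+1)^4\lt^A$.
\item[(iii)] $\|E_t\|_\infty\ll\log^2\lt$ if $|t|\ge1$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Let $\Omega(w)=\sum_\pm e^{(w\pm2it)^2}/(w\pm2it)$. This function is odd, while $m^{w/2}\sigma_{-w}(m)$ is even in $w$. Moving the contour from $\RE w=1$ to $\RE w=-1$, we obtain
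\[
m^{-it}\sigma_{2it}(m)=\frac1{2\pi i}\int_{(1)}m^{w/2}\sigma_{-w}(m)\Omega(w)\,dw.
\]
Write $s=w/2+it$. By~\eqref{eq:ram},
\[
\sigma_{2it}(m)=\sum_qq^{2it-1}S(m,0;q)V_t(m/q^2),\qquad V_t(v)=\frac1{2\pi i}\int_{(1)}v^s\zeta(1+w)\Omega(w)\,dw.
\]
The function $V_t(|v|)/(2\pi iv)$ is the Fourier transform of
\[
f_t(u)=\frac{\sgn u}{2\pi i}\int_{(1)}\frac{\Gamma(s)\sin(\pi s/2)}{\pi(2\pi|u|)^s}\zeta(1+w)\Omega(w)\,dw.
\]
For $|u|\ge1$ we move the contour to $\RE w=4$. For $|u|<1$ we move it to $\RE w=-3/2$. There is no pole at $w=0$, as $\Omega(0)=0$, and the poles at $w=\mp2it$ contribute $\sgn(u)(\alpha(t)+\beta(t)|u|^{-2it})$. Using~\eqref{eq:log}, we see that $\varrho=f_t-p_t$ is continuous and
\begin{equation}\label{eq:rho}
|\varrho(u)|+|u\varrho'(u)|\ll\lt^A\min\{|u|^{3/4},|u|^{-2}\}.
\end{equation}
In particular, $\sum_rq^{2it-1}f_t(u_r(x))$ converges uniformly. It has the same Fourier coefficients as $E_t$, so $R_t=\sum_rq^{2it-1}\varrho\circ u_r$.

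By~\eqref{eq:rho}, the terms of $R_t$ with $q\sim Q$ have sum $\ll\lt^A/Q$, and the increment of this sum over an interval of length $\ell$ is $\ll\lt^AQ^{-1}\min\{1,(Q^2\ell)^{3/4}\}$. Summation over $Q$ proves~(i).

(ii) Let $Q>X^{1/2}/2$. By~\eqref{eq:log}, a term of $P_t$ with $q\sim Q$ has $L^1$-norm $O(\lt^AQ^{-3})$, and $O(Q^2/X)$ such terms meet a given interval of length $1/X$. So~\eqref{eq:kernel} gives $\cT_{k,X}(P_t-P_t^\flat)\ll(k+1)^4\lt^AX^{-1/2}$. Now apply~\eqref{eq:bern} and~(i).

(iii) For $|t|\ge1$ we have $\alpha(t),\beta(t)\ll\log\lt$, and hence $P_t\ll\log\lt$. For $Z\ge2$ it follows that
\[
E_t=\cT_{0,Z}E_t+(1-\cT_{0,Z})(P_t+R_t)\ll\log^2Z+\log\lt+\lt^AZ^{-1/2}.
\]
Take $Z=\lt^{2A}$.
\end{proof}

We use freely that $1/\zeta(1+2it)\ll\min\{|t|,\log\lt\}$ and that its derivatives grow at most polynomially. The resulting double zero at $t=0$ compensates for the pole of $w_k$ and for one factor $P_t$. Two such factors require the oscillation in $t$.

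\begin{lem}\label{lem:PP}
Suppose that $tw(t)$ is smooth and that its derivatives of order at most $3$ are $O(\lt^{-D})$, where $D$ is a sufficiently large absolute constant. Then
\[
\int_\R\frac{w(t)X^{-2it}}{|\zeta(1+2it)|^2}P_t\otimes P_t\,dt
\]
is almost everywhere a bounded multiple of a double Farey series $\cP$. The same holds with $P_t^\flat$ and $\cP^\flat$.
\end{lem}

\begin{proof}
By~\eqref{eq:log} we may integrate term by term, with convergence in $L^1$. Multiplying out $p_t(u)p_t(v)$ gives~\eqref{eq:double} with
\[
H_{il}(s)=\mathrm{p.v.}\int_\R\chi_{il}(t)\exp(-2\sqrt{-1}\,ts)\frac{dt}t,
\]
where $\chi_{il}(t)$ is $tw(t)\alpha(t)^{2-i-l}\beta(t)^{i+l}$ divided by $4|\alpha(t)|^2$. The function $\chi_{il}$ is smooth, also at $t=0$, and its derivatives of order at most $3$ are $O(\lt^{-3})$. Hence $H_{il}\ll1$ and $H_{il}',H_{il}''\ll(1+|s|)^{-3}$.
\end{proof}

\subsection{The spectral large sieve in short windows}

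\begin{lem}\label{lem:sieve}
Let $K\ge8$, let $1/\log K\le H\le1$, and let $U\subseteq[K,2K]$ be an interval of length at most $H$. For any complex numbers $a_m$,
\[
\sum_{t_j\in U}\Bigl|\sum_{m\le2M}a_m\rho_j(m)\Bigr|^2\ll\Lambda\sum_{m\le2M}|a_m|^2,\qquad
\Lambda=\begin{cases}KH,&K\ge M^{10},\\(K+M)M^\eps,&K<M^{10}.\end{cases}
\]
\end{lem}

\begin{proof}
The second case is the hybrid large sieve for intervals of length $1$; see~\cite[Theorem~1.1]{Ju}.

For the first, take $T\in U$ and the even entire function
\[
\vartheta(t)=\sum_\pm\left(\frac{\sin((t\pm T)/8H)}{(t\pm T)/8H}\right)^4.
\]
It is non-negative on $\R$ and $\gg1$ on $U$. By~\cite[Theorem~2.2]{Mo}, the sum of $\sum_j\rho_j(m)\rho_j(n)\vartheta(t_j)$ and its Eisenstein counterpart equals
\[
\frac{\delta_{m,n}}{\pi^2}\int_\R t\tanh(\pi t)\vartheta(t)\,dt+\sum_c\frac{S(m,n;c)}c\,\frac{2i}\pi\int_\R J_{2it}\left(\frac{4\pi\sqrt{mn}}c\right)\frac{t\vartheta(t)}{\cosh\pi t}\,dt.
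\]
The Eisenstein part is positive semi-definite and can be dropped. The first integral is $O(KH)$.

Move the second integral to $\IM t=-2/5$. There $\vartheta(t)\ll K^{1/5}\sum_\pm(1+|t\pm T|)^{-4}$, because $H\ge1/\log K$. Poisson's integral for the Bessel function gives, for all $y>0$,
\[
\frac{J_{2it}(y)}{\cosh\pi t}\ll\frac{y^{4/5}}{|\Gamma(1/2+2it)\cosh\pi t|}\ll y^{4/5}|t|^{-4/5}.
\]
So the integral is $\ll(M/c)^{4/5}K^{2/5}$, and by Weil's bound the sum over $c$ is $\ll M^{13/10}K^{2/5}$. These terms contribute $\ll M^{23/10}K^{2/5}\sum|a_m|^2$, which is acceptable for $K\ge M^{10}$.
\end{proof}

\begin{prop}\label{prop:max}
Let $Y\ge3$, and let $\mathcal V$ be an interval of length $L$, where $1\le L\le\log Y$. If $|b_j|\le|t_j|^{-3/2}$, then
\[
\frac1L\int_{\mathcal V}\sup_{x,y}\Bigl|{\sum_{|t_j|\le Y^2}}^{\!\!\!\pm}\ b_je^{-2it_jv}F_j(x)F_j(y)\Bigr|^2dv\ll\mathcal L,\qquad\mathcal L=\frac{\log Y}L+\log\log Y.
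\]
\end{prop}

\begin{proof}
The two signs are alike, so we take $t_j>0$. Let $F_{j,M}$ be the part of $F_j$ with $|m|\sim M$. By Lemma~\ref{lem:cusp} and the usual estimate for Fourier partial sums of a H\"older function, $F_{j,M}\ll t_j^AM^{-1/3}$.

We replace $F_j\otimes F_j$ by $F_{j,M}\otimes F_{j,N}$, where by symmetry $N\le M$. By Minkowski's inequality it suffices to prove the bound $M^{-\gamma/2}\mathcal L$ for some absolute $\gamma>0$. If $\gamma$ is small, then by Weyl's law the terms with $t_j\le M^\gamma$ are $O(M^{-1/4})$ pointwise.

For the other terms put
\[
D_{m,n}(v)=\sum_{M^\gamma<t_j\le Y^2}b_j\rho_j(m)\rho_j(n)e^{-2it_jv}.
\]
By the Cauchy--Schwarz inequality, the square of their supremum is
\[
\ll\frac1{MN}\sum_{|m|\sim M}\sum_{|n|\sim N}\bigl|D_{m,n}(v-\tfrac12\log|mn|)\bigr|^2.
\]
For $v\in\mathcal V$ all these arguments lie in one interval $[v_0-L,v_0+L]$. Its indicator function is $\ll\Phi((v-v_0)/L)$.

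Split each range $t_j\sim K$, $K\ge8$, into intervals $U$ of length between $H_K/2$ and $H_K=\max\{1/L,1/\log K\}$. With respect to the measure $\Phi((v-v_0)/L)\,dv$, terms with $|t_j-t_{j'}|>\pi/L$ are orthogonal. So each interval $U$ interacts with only $O(1)$ others, and it is enough to add up the mean squares of the sums over the separate intervals. To each of these we apply the dual form of Lemma~\ref{lem:sieve} in the variable $m$. The mean value is then
\begin{equation}\label{eq:ms}
\ll\frac1{MN}\sum_{M^\gamma/2\le K\le Y^2}\frac\Lambda{K^3}\sum_{t_j\sim K}\sum_{|n|\sim N}\rho_j(n)^2.
\end{equation}

If $K\ge M^{10}$, the inner double sum is $O(K^2N)$ by Lemma~\ref{lem:sieve} with $H=1$. These $K$ contribute $\ll M^{-1}\sum_KH_K\ll M^{-1}\mathcal L$.

If $K<M^{10}$, we use $\sum_{n\le2N}\rho_j(n)^2\ll t_j^\eps N$, which follows from~\cite[Lemma~1]{Iw} and~\cite{HL}. These $K$ contribute
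\[
\ll M^\eps\sum_{M^\gamma/2\le K<M^{10}}\left(\frac1M+\frac1K\right)\ll M^{-\gamma/2}
\]
to~\eqref{eq:ms}, and the proof is complete.
\end{proof}

\section{Bounding the discrepancies}

\subsection{Smoothed counts in boxes}

\begin{prop}\label{prop:box}
Let $1/X_1\le|I|\le1$, $1/X_2\le|J|\le1$ and $\lambda\ge1$. Suppose that the intervals $I'$ and $J'$ lie in the $\lambda|I|$-neighbourhood of $I$ and the $\lambda|J|$-neighbourhood of $J$, respectively. Then
\[
\widetilde\nu(I'\times J')\ll\|W\|_A\lambda^2Xh(I)h(J).
\]
\end{prop}

\begin{proof}
We claim that for any intervals $I''$ and $J''$,
\[
(\cM_k+\cE_k)[I''\times J'']\ll\|W\|_A\frac{A^k}{k!}h(I'')h(J''),\qquad G[I'']\ll\|W\|_Ah(I''),
\]
after a modification on a null set. By~\eqref{eq:h}, we have $f[I'']\ll\|f\|_*h(I'')$. With~\eqref{eq:wbound} and Lemma~\ref{lem:cusp}, this settles $\cM_k$.

In $\cE_k$ and in~\eqref{eq:G} we substitute $E_t=P_t+R_t$. By Lemmas~\ref{lem:incr} and~\ref{lem:eis},
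\[
P_t[I'']\ll\lt^A|t|^{-1}h(I''),\qquad R_t[I'']\ll\lt^Ah(I'').
\]
This suffices for all terms with at most one factor $P_t$, since $w_k(t)/|\zeta(1+2it)|^2$ and $1/\zeta(1-2it)$ vanish at $t=0$. The term $P_t\otimes P_t$ is covered by Lemmas~\ref{lem:PP} and~\ref{lem:incr}. This proves the claim.

The operator $\cT_{k,X_1}$ averages over translates $I'+s$, and $h(I'+s)\ll(\lambda+X_1|s|)h(I)$ by~\eqref{eq:h}. The same holds in the second variable. In view of~\eqref{eq:kernel}, the sum over $k$ in~\eqref{eq:F} contributes an acceptable amount, and so does $\cH$ by Lemma~\ref{lem:cusp}. For the last two terms of~\eqref{eq:density} we use in addition $|I'|\ll\lambda h(I)$ and $|J'|\ll\lambda h(J)$.
\end{proof}

Take $X_1=X_2=X\ge1$ and $|I|=|J|=1$. For a box $B\subseteq I\times J$, the sets in Lemma~\ref{lem:smooth} satisfy $\mu(D_j)\ll4^j/X$. We conclude that
\begin{equation}\label{eq:boxes}
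\nu(B)\ll\|W\|_AX\qquad(B\in\cB).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:sharp}}

Let $1\le X\le Y$. Fix a smooth non-increasing function $\omega_0$ equal to $1$ on $(0,1/2]$ and to $0$ on $[1,\infty)$. Then $W_0(u)=\omega_0(u)-\omega_0(2u)$ is a weight, and $\omega_0(u)=\sum_{i\ge0}W_0(2^iu)$. By~\eqref{eq:boxes}, applied at the scales $X/2^i\ge1$, counting with $\omega_0(c/X)$ produces an error $O(X)$ in every box.

Let $W$ be a weight that equals $1-\omega_0$ on $(0,1]$ and decreases to $0$ on $[1,1+1/Y]$, with $W^{(i)}\ll_iY^i$. Then $\omega_0(c/X)+W(c/X)$ differs from $\mathbf 1_{c\le X}$ for at most one integer $c$. Hence
\[
X^2\Delta(X,\cB)\ll X+\sup_{B\in\cB}|\nu(B)|,
\]
where $\nu$ is formed with $W$. Lemma~\ref{lem:smooth} and~\eqref{eq:density}, with $X_1=X_2=X$, now give
\begin{equation}\label{eq:reduce}
X\Delta(X,\cB)\ll1+\|G\|_\infty+\|\cF\|_\infty.
\end{equation}

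The Farey fractions of order $Z$ have discrepancy $O(1/Z)$, by a theorem of Niederreiter~\cite{Ni}. Since $W$ has bounded variation, partial summation gives $G\ll1$. Also $\cH\ll1$ by Lemma~\ref{lem:cusp}.

We have $\int|W^{(i)}|\ll_iY^{i-1}$ for $i\ge1$, so~\eqref{eq:wk} yields
\begin{equation}\label{eq:wsharp}
w_k(t)\ll_D\frac{A^k}{k!}|t|^{-3/2}(1+|t|/Y)^{-D}\qquad(|t|\ge1).
\end{equation}
On $|t|\le2$, the function $tw_k(t)$ and its first three derivatives are $O(A^k/k!)$, uniformly in $Y$. Split the integral $\cE_k$ smoothly into the ranges $|t|\le2$ and $|t|\ge1$. The first part is $O(A^k/k!)$ by Lemma~\ref{lem:eis}(i) and Lemma~\ref{lem:PP}. So is the second, by Lemma~\ref{lem:eis}(iii) and~\eqref{eq:wsharp}. By~\eqref{eq:wsharp} and Lemma~\ref{lem:cusp}, the same bound holds for the terms of $\cM_k$ with $|t_j|>Y^2$.

Thus~\eqref{eq:reduce} and~\eqref{eq:kernel} give
\[
X\Delta(X,\cB)\ll1+\sum_{k\ge0}\frac{A^k}{k!}\sup_{x,y}\Bigl|{\sum_{|t_j|\le Y^2}}^{\!\!\!\pm}\ b_{j,k}X^{-2it_j}F_j(x)F_j(y)\Bigr|,
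\]
where $|b_{j,k}|\le|t_j|^{-3/2}$ and $b_{j,k}$ does not depend on $X$. The theorem follows from Minkowski's inequality and Proposition~\ref{prop:max} with $v=\log X$. \qed

\subsection{Proof of Theorem~\ref{thm:smooth}}

We have $N_W(X)\asymp_WX^2$. In view of~\eqref{eq:lower} and~\eqref{eq:boxes}, it remains to show that $\nu(C)\ll_WX\log X$ for $C\in\cC$.

Apply Lemma~\ref{lem:smooth} with $X_1=X_2=X$. Since $\partial C$ has length at most $4$, we have $\mu(D_j)\ll4^j/X$. The integer grid cuts each of $C_j^\pm$ into $O(4^j)$ convex pieces. So it suffices to prove $\widetilde\nu(C)\ll_WX\log X$ for convex subsets $C$ of a unit square.

The length of a vertical section of $C$ has bounded variation as a function of $x$, and similarly for horizontal sections. Moreover $G\ll_W1$, as was shown in the proof of Proposition~\ref{prop:box}. By partial integration, the last two terms of~\eqref{eq:density} contribute $O_W(X)$.

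For the first term we use~\eqref{eq:F}. By Lemma~\ref{lem:cusp} and~\eqref{eq:wbound}, the Maass forms and $\cH$ give an absolutely convergent combination of functions of the first type in Proposition~\ref{prop:convex}. In the Eisenstein part we write
\[
\cT_{k,X}E_t=\cT_{k,X}P_t^\flat+\cT_{k,X}(E_t-P_t^\flat)
\]
and multiply out. By Lemma~\ref{lem:eis}(ii), the products with at most one factor $P_t^\flat$ are multiples of functions of the first three types. Their coefficients are integrable in $t$, with integral $O_W(A^k/k!)$. By Lemma~\ref{lem:PP}, the remaining product integrates to $O_W(A^k/k!)$ times a function of the fourth type. Proposition~\ref{prop:convex} and summation over $k$ give $\iint_C\partial_x\partial_y\cF\ll_W\log X$, as required. \qed

\subsection{Proof of Theorem~\ref{thm:small}}

(i) Choose $X_1=X(|J|/|I|)^{1/2}$ and $X_2=X(|I|/|J|)^{1/2}$, so that $X_1|I|=X_2|J|=X\mu(B)^{1/2}\ge1$. In Lemma~\ref{lem:smooth} we then have
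\[
X^2\mu(D_j)\ll4^jX\mu(B)^{1/2}\ll4^jXh(I)h(J).
\]
Proposition~\ref{prop:box} applies to $B_j^\pm$ with $\lambda=2^j$, and therefore
\begin{equation}\label{eq:local}
\nu(B)\ll\|W\|_AXh(I)h(J)=\|W\|_AX^2\mu(B)/\Theta.
\end{equation}

(ii) For $0<\theta\le1/4$ choose weights $W^-\le\mathbf 1_{(1/2,1]}\le W^+$ that agree outside the $\theta$-neighbourhoods of $1/2$ and $1$ and satisfy $\|W^\pm\|_A\ll\theta^{-A}$. Then $N_{W^\pm}(X)=N^*(X)+O(\theta X^2+X)$. We also have $N^*(X)\asymp X^2$ and $\Theta\le X$. By~\eqref{eq:local} the relative error is $O(\theta+\theta^{-A}/\Theta)$, and we take $\theta=\Theta^{-1/(A+1)}/4$.

(iii) Let $p/q$ and $p'/q'$ be fractions attaining $\delta(I)$ and $\delta(J)$; they are necessarily reduced. Since $q|I|\le2\delta(I)$ and $q'|J|\le2\delta(J)$, we have $qq'\le4\Theta X$. Let $(a/c,b/c)\in B$ with $ab-cd=1$ and $X/2<c\le X$, and put $u=qa-pc$ and $v=q'b-p'c$. The integer
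\[
\frac{uv-qq'}c=q(q'd-p'a)-pv=q'(qd-pb)-p'u
\]
has absolute value at most $c\,\delta(I)\delta(J)+qq'/c\le9\Theta<1$, so it is zero. Hence $q\mid v$, $q'\mid u$ and $uv=qq'$. This forces $(u,v)=\pm(q',q)$, and the point lies on the line $q(qx-p)=q'(q'y-p')$. \qed

\begin{thebibliography}{99}

\bibitem{Be} P.~H. B\'erard, On the wave equation on a compact Riemannian manifold without conjugate points, \emph{Math. Z.} \textbf{155} (1977), 249--276.

\bibitem{BRS} V.~Blomer, M.~S. Risager and I.~E. Shparlinski, Triple sums of Kloosterman sums and the discrepancy of modular inverses, arXiv:2411.17823.

\bibitem{BF} A.~Bufetov and G.~Forni, Limit theorems for horocycle flows, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} \textbf{47} (2014), 851--903.

\bibitem{CD} D.~Chatzakos and P.~Dimakis, Square root cancellation in the hyperbolic lattice counting problem over cocompact groups, arXiv:2609.33829.

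\bibitem{Ch} G.~Cherubini, Almost periodic functions and hyperbolic counting, \emph{Int. J. Number Theory} \textbf{14} (2018), 2343--2368.

\bibitem{Go} A.~Good, \emph{Local analysis of Selberg's trace formula}, Lecture Notes in Math. 1040, Springer, 1983.

\bibitem{HL} J.~Hoffstein and P.~Lockhart, Coefficients of Maass forms and the Siegel zero, \emph{Ann. of Math.} \textbf{140} (1994), 161--181.

\bibitem{Iw} H.~Iwaniec, The spectral growth of automorphic $L$-functions, \emph{J. Reine Angew. Math.} \textbf{428} (1992), 139--159.

\bibitem{Ju} M.~Jutila, On spectral large sieve inequalities, \emph{Funct. Approx. Comment. Math.} \textbf{28} (2000), 7--18.

\bibitem{Ku} N.~V. Kuznetsov, Petersson's conjecture for cusp forms of weight zero and Linnik's conjecture. Sums of Kloosterman sums, \emph{Mat. Sb.} \textbf{111} (1980), 334--383.

\bibitem{MS} S.~D. Miller and W.~Schmid, The highly oscillatory behavior of automorphic distributions for $\mathrm{SL}(2)$, \emph{Lett. Math. Phys.} \textbf{69} (2004), 265--286.

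\bibitem{Mo} Y.~Motohashi, \emph{Spectral theory of the Riemann zeta-function}, Cambridge Univ. Press, 1997.

\bibitem{Ni} H.~Niederreiter, The distribution of Farey points, \emph{Math. Ann.} \textbf{201} (1973), 341--345.

\bibitem{Ot} J.-P. Otal, Sur les fonctions propres du laplacien du disque hyperbolique, \emph{C. R. Acad. Sci. Paris S\'er. I Math.} \textbf{327} (1998), 161--166.

\bibitem{Ph} W.~Philipp, Empirical distribution functions and uniform distribution mod 1, in \emph{Diophantine approximation and its applications}, Academic Press, 1973, 211--234.

\bibitem{ST} P.~Sarnak and J.~Tsimerman, On Linnik and Selberg's conjecture about sums of Kloosterman sums, in \emph{Algebra, arithmetic, and geometry}, Vol.~II, Progr. Math. 270, Birkh\"auser, 2009, 619--635.

\bibitem{Se} A.~Selberg, Equidistribution in discrete groups and the spectral theory of automorphic forms, manuscript, Institute for Advanced Study, 1977.

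\bibitem{So} K.~Sono, An improvement of the logarithmic factor in Kuznetsov's bound for sums of Kloosterman sums, arXiv:2612.43243.

\bibitem{St} A.~Str\"ombergsson, On the uniform equidistribution of long closed horocycles, \emph{Duke Math. J.} \textbf{123} (2004), 507--547.

\bibitem{Vo} M.~Voskou, Square-root cancellation in three hyperbolic counting problems via maximal estimates, arXiv:2611.26738.

\bibitem{Wi} J.~R. Wilton, An approximate functional equation with applications to a problem of Diophantine approximation, \emph{J. Reine Angew. Math.} \textbf{169} (1933), 219--237.

\bibitem{YoL} L.~C. Young, An inequality of the H\"older type, connected with Stieltjes integration, \emph{Acta Math.} \textbf{67} (1936), 251--282.

\bibitem{YoM} M.~P. Young, The fourth moment of Dirichlet $L$-functions, \emph{Ann. of Math.} \textbf{173} (2011), 1--50.

\end{thebibliography}

\end{document}
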